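\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{dummy}{Dummy}[subsection]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{theorem}[dummy]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\rH{\mathrm H}
\newcommand\rB{\mathrm B}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}

\title{(3+1)D topological orders with identical Berry phases and loop statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
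It has long been proposed that a topological order is characterized by its ground states on closed spatial manifolds, together with their Berry phases. We show that this fails in (3+1)D, and that adding the braiding of loops does not repair it. We construct arbitrarily large families of pairwise inequivalent finite gauge theories which have isomorphic mapping class group representations on every closed oriented $3$-manifold, the same statistics for all configurations of particles and of knotted and linked loops, and the same compactification on a circle. The family can also be chosen to agree on any given finite list of closed $4$-manifolds. The proof combines $p$-groups having few commuting pairs with the geometrization of $3$-manifolds.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main result}

The operators of a (3+1)D topological order with one local vacuum form a nondegenerate braided fusion $2$-category \cite{KW14,JF22}. These $2$-categories have been classified. When all particles are bosons, the classifying data are a finite group $G$ and a class $\alpha\in\rH^4(G;\bC^\times)$ \cite{LKW18,JF22}. We write $\cB_\alpha$ for the corresponding $2$-category and $Z_\alpha$ for the corresponding Dijkgraaf--Witten field theory.

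A classification does not say which measurements will identify a given order. Two kinds are standard. The first is to place the system on a closed manifold and record the Berry phases of its ground states as the metric varies. This goes back to Wen's original description of topological order \cite{Wen90}. Kong and Wen proposed that the resulting vector bundles over the moduli spaces of metrics may fully characterize topological orders in every dimension \cite{KW14}. The second kind is to move particles and loops around each other \cite{WL14,JMR14,WW15}. For example, the three (3+1)D orders with a single nontrivial particle are separated by the statistics of that particle and by one sign in the self-statistics of a magnetic loop \cite{JF20}.

This paper shows that the two kinds of measurement together do not determine the order. Their precise meaning is given in \S\ref{subsec.stat}.

\begin{mainthm}
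Let $p\geq5$ be prime, and let $r\geq2$ and $n$ be positive integers such that
\[ D:=\binom n4-(r-1)\,n\binom n2>0 . \]
There are a group $G$ of order $p^{rn}$ and a subgroup $\cA\subset\rH^4(G;\bC^\times)$ of order at least $p^D$ such that every $\alpha\in\cA$ has the following properties.
\begin{enumerate}
\item For every closed oriented $3$-manifold $N$, the spaces $Z_\alpha(N)$ and $Z_0(N)$ are isomorphic representations of the mapping class group of $N$.
\item $Z_\alpha$ and $Z_0$ have the same statistics of particles and loops, in every closed oriented $3$-manifold.
\item $Z_\alpha$ and $Z_0$ have the same compactification on a circle, in every flux sector.
\item $Z_\alpha(M)=Z_0(M)$ for every closed connected oriented $4$-manifold $M$ which is an open book or which satisfies $\dim\rH_1(M;\bF_p)\leq r$.
\end{enumerate}
Nevertheless, if $\alpha\neq0$ then $\cB_\alpha\not\simeq\cB_0$, and $Z_\alpha(M)\neq Z_0(M)$ for some closed $4$-manifold $M$. Moreover $\cA$ contains at least $p^{D-r^2n^2}$ classes whose $2$-categories are pairwise inequivalent and whose partition functions are pairwise different.
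\end{mainthm}

For fixed $r$, the exponent $D-r^2n^2$ grows like $n^4/24$. Since $r$ is arbitrary, part (4) shows that no finite list of spacetimes can be added to the measurements to make them complete. The smallest case is $p=5$, $r=2$, $n=17$, where $D=68$. The examples are explicit:
\begin{itemize}
\item $G$ is a central extension of the additive group $V$ of the field $\bF_{p^n}$. Two elements of $G$ commute only if their images in $V$ are linearly dependent over $\bF_p$.
\item The twists are $\alpha(g_1,g_2,g_3,g_4)=\exp\bigl(\tfrac{2\pi i}{p}\,a(v_1\wedge v_2\wedge v_3\wedge v_4)\bigr)$, where $v_j$ is the image of $g_j$ in $V$ and $a$ is a linear functional on $\Lambda^4V$.
\end{itemize}

\begin{remark}
The closest earlier result is in (2+1)D. Mignard and Schauenburg found inequivalent twisted gauge theories with the same representation on the torus \cite{MS21}. Examples from their family are separated by link invariants and by surfaces of higher genus \cite{BDG19,WW19}, so they do not contradict the proposal of \cite{KW14}. In (3+1)D, Wang and Levin showed that loop statistics do separate the twists of an abelian gauge group \cite{WL15}. Reutter and Schommer-Pries showed that the partition functions on \emph{all} closed $4$-manifolds determine a finite gauge theory \cite{RSP22}. We know of no earlier pair of inequivalent (3+1)D orders satisfying (1).
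\end{remark}

\begin{remark}
Two ideas are borrowed. Central extensions with few commuting pairs were used by Bogomolov \cite{Bog87} and Peyre \cite{Pey93} to construct unramified cohomology classes. The decomposition of a $4$-dimensional mapping torus along the geometric decomposition of its fibre was used by Bucher--Neofytidis \cite{BN20} and Kastenholz \cite{Kas25} to prove that simplicial volumes vanish. Their conclusion gives no information here, because the classes we need to control are torsion.
\end{remark}

\begin{remark}
``Inequivalent'' refers to $2$-categories and to field theories. The theories $Z_\alpha$ have commuting projector Hamiltonians \cite{WWH15}, but we prove nothing about gapped paths between those Hamiltonians. We also make no attempt to minimize $|G|$.
\end{remark}

The rest of this section fixes definitions. Section~\ref{sec.examples} constructs the examples and shows that they are distinct. Section~\ref{sec.proof} shows that they are indistinguishable.

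\subsection{Finite gauge theories}\label{subsec.DW}

We recall the construction of \cite{DW90,FQ93}. A $G$-bundle on a space is described by a \emph{connection}: a function $A$ from singular $1$-simplices to $G$ with $A(\sigma_{02})=A(\sigma_{01})A(\sigma_{12})$ for each $2$-simplex $\sigma$. A group $4$-cocycle $\alpha$ gives a singular cocycle
\[ \alpha(A)(\sigma)=\alpha\bigl(A(\sigma_{01}),A(\sigma_{12}),A(\sigma_{23}),A(\sigma_{34})\bigr). \]
For a closed connected oriented $4$-manifold,
\begin{equation}\label{eq.Z}
Z_\alpha(M)=\frac1{|G|}\sum_{\phi:\pi_1M\to G}\langle\alpha,\phi_*[M]\rangle .
\end{equation}

A closed oriented $3$-manifold $Y$ with a bundle $P$ has a line $L_\alpha(Y,P)$. A connection $A$ for $P$ and a fundamental cycle $y$ determine a basis vector $[A,y]$ of this line. An isomorphism of bundles carries one such vector to a multiple of another. The multiple is the value of $\alpha$ on a cylinder $Y\times[0,1]$ whose connection and fundamental chain interpolate between the two.

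A compact oriented $4$-manifold $M$ with a bundle $Q$ determines the vector
\[ e_\alpha(M,Q)=\langle\alpha(A),m\rangle\,[A|_{\partial M},\partial m]\in L_\alpha(\partial M,Q|_{\partial M}), \]
where $A$ is a connection for $Q$ and $m$ is a fundamental chain. The Hilbert space $Z_\alpha(Y)$ consists of the isomorphism-invariant sections of $L_\alpha(Y,-)$. The vector $Z_\alpha(M)\in Z_\alpha(\partial M)$ is the sum of the $e_\alpha(M,Q)$ over all $Q$, with weights that do not depend on $\alpha$.

The compactification $Z_\alpha(S^1\times-)$ is a direct sum over conjugacy classes $[g]$, called \emph{flux sectors}. The summand for $g$ is the (2+1)D gauge theory of the centralizer $C(g)$, twisted by
\begin{equation}\label{eq.tau}
\tau_g\alpha(h_1,h_2,h_3)=\frac{\alpha(h_1,h_2,h_3,g)\,\alpha(h_1,g,h_2,h_3)}{\alpha(h_1,h_2,g,h_3)\,\alpha(g,h_1,h_2,h_3)} .
\end{equation}
Its modular category encodes three-loop braiding with base loop $g$ \cite{WW15}.

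Finally, $\cB_\alpha$ is the Drinfel'd centre of the $2$-category of $\alpha$-twisted $G$-graded $2$-vector spaces \cite{KTZ19}. We use one consequence of the classification: if $\cB_\alpha\simeq\cB_{\alpha'}$, then $\alpha$ and $\alpha'$ lie in the same $\Aut(G)$-orbit \cite[Corollary V.5]{JF22}. See also \cite[\S3.3]{JF20} and \cite{DHJ24}.

\subsection{Berry phases and statistics}\label{subsec.stat}

Let $X$ be a compact oriented $3$-manifold and $f$ an orientation-preserving diffeomorphism of $X$. Write $M_f$ for the mapping torus.

If $X$ is closed, the ground states of $Z_\alpha$ form a flat bundle over the moduli space of metrics on $X$. Its holonomy is the unitary representation of the mapping class group on $Z_\alpha(X)$, and the trace of $f$ is $Z_\alpha(M_f)$.

To include excitations, let $X$ be the complement of a neighbourhood of a link and a finite set of points in a closed $3$-manifold. A motion of the link and the points gives a diffeomorphism $f$. A labelling by types of excitation gives a Hilbert space, and the trace of $f$ on that space is the pairing of $Z_\alpha(M_f)\in Z_\alpha(\partial M_f)$ with the characters of the labels. So the following definition compares all such traces at once.

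\begin{definition}\label{defn.stat}
Two theories $Z,Z'$ have \emph{the same statistics} if there are isomorphisms $Z(Y)\cong Z'(Y)$, for all disjoint unions $Y$ of oriented torus bundles and sphere bundles over $S^1$, such that:
\begin{itemize}
\item they are compatible with diffeomorphisms and with disjoint unions;
\item they carry $Z(M_f)$ to $Z'(M_f)$ whenever $\partial X$ is a possibly empty union of tori and spheres.
\end{itemize}
\end{definition}

\section{The examples}\label{sec.examples}

From now on $p$, $r$, $n$ and $D$ are as in the Main Theorem. Dimensions and exterior powers of finite vector spaces are taken over $\bF_p$.

\subsection{The gauge group}

Let $V=\bF_{p^n}$ and $U=V^{\oplus(r-1)}$. Define $\beta:\Lambda^2V\to U$ by
\[ \beta(v\wedge w)=\bigl(v\,w^{p^i}-v^{p^i}w\bigr)_{i=1}^{r-1}. \]
Such forms are familiar from coding theory \cite{DG75}.

\begin{lemma}\label{lem.beta}
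If $W\subset V$ has dimension at most $r$, then $\beta$ is injective on $\Lambda^2W$.
\end{lemma}
\begin{proof}
Let $w_1,\dots,w_s$ be a basis of $W$. Suppose that $\beta$ kills $\sum_{j<k}c_{jk}\,w_j\wedge w_k$. Extend $(c_{jk})$ to an alternating matrix and put $y_k=\sum_jc_{jk}w_j$. Then $\sum_ky_k\,w_k^{p^i}=0$ for $1\leq i\leq r-1$ by hypothesis, and for $i=0$ by antisymmetry. The Moore matrix $(w_k^{p^i})_{0\leq i<s,\,1\leq k\leq s}$ is invertible, because the $w_k$ are linearly independent over $\bF_p$. Hence all $y_k$ vanish, and so do all $c_{jk}$.
\end{proof}

Let $G$ be the set $V\times U$ with the product
\begin{equation}\label{eq.G}
(v,z)(w,z')=\bigl(v+w,\;z+z'+\beta(v\wedge w)\bigr).
\end{equation}
It is a group of order $p^{rn}$. Write $u:G\to V$ for the projection. The commutator of $(v,z)$ and $(w,z')$ is $(0,2\beta(v\wedge w))$. Since $r\geq2$, Lemma~\ref{lem.beta} gives:

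\begin{corollary}\label{cor.commute}
If $g,h\in G$ commute, then $u(g)\wedge u(h)=0$. In particular, every abelian subgroup of $G$ has image of dimension at most $1$ in $V$. \qed
\end{corollary}

\subsection{The twists}

We multiply cochains with values in the ring $\Lambda^\bullet V$ by the cup product. The homomorphism $u$ is a $1$-cocycle on $G$, so
\[ u^4(g_1,g_2,g_3,g_4)=u(g_1)\wedge u(g_2)\wedge u(g_3)\wedge u(g_4) \]
is a $4$-cocycle with values in $\Lambda^4V$. Put $\zeta=e^{2\pi i/p}$. For a linear functional $a$ on $\Lambda^4V$, set $\alpha_a=\zeta^{a(u^4)}$. Let $\cA\subset\rH^4(G;\bC^\times)$ be the group of classes of these cocycles.

\begin{proposition}\label{prop.big}
The group $\cA$ has order at least $p^D$.
\end{proposition}
\begin{proof}
Let $\Xi\subset\Lambda^4V$ be the subspace of values of $u^4$ on $\rH_4(G;\bZ)$. Since $\rH^4(G;\bC^\times)=\Hom(\rH_4(G;\bZ),\bC^\times)$, the group $\cA$ is dual to $\Xi$. We must show that $\dim\Xi\geq D$.

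Put $k=(r-1)n$. Choose bases of $V$ and $U$, and lift $\beta$ to a bilinear map $\bZ^n\times\bZ^n\to\bZ^k$. Formula \eqref{eq.G} then defines a central extension $\bZ^k\to\widetilde G\to\bZ^n$, and reduction modulo $p$ is a homomorphism $\widetilde G\to G$. The homology spectral sequence of the extension has
\[ E^2_{s,t}=\Lambda^s\bZ^n\otimes\Lambda^t\bZ^k , \]
and the image of $\rH_4(\widetilde G;\bZ)$ in $\Lambda^4\bZ^n$ is $E^\infty_{4,0}$.

Let $K$ be the kernel of $d^2:E^2_{4,0}\to E^2_{2,1}$. The target is free of rank $k\binom n2$. So $K$ is a direct summand of $\Lambda^4\bZ^n$ of rank at least $D$.

The map $(v,z)\mapsto(2v,4z)$ is an endomorphism of $\widetilde G$, and it acts on $E^2_{s,t}$ by $2^{s+2t}$. The remaining differentials out of position $(4,0)$ land in positions $(1,2)$ and $(0,3)$. By naturality, $(2^5-2^4)d^3=0$ and $(2^6-2^4)d^4=0$ on position $(4,0)$. Hence $16\cdot48\cdot K\subset E^\infty_{4,0}$.

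Finally, $u^4$ takes the value $\sum_{\sigma\in S_4}\mathrm{sgn}(\sigma)\,v_{\sigma1}\wedge\dots\wedge v_{\sigma4}=24\,v_1\wedge\dots\wedge v_4$ on the $4$-torus spanned by $v_1,\dots,v_4\in\bZ^n$. As $p\geq5$, it follows that $\Xi$ contains the reduction of $K$ modulo $p$, which has dimension at least $D$.
\end{proof}

\subsection{The theories are distinct}

The following argument is a special case of the method of \cite{RSP22}.

\begin{proposition}\label{prop.distinct}
If $Z_\alpha$ and $Z_{\alpha'}$ agree on all closed oriented $4$-manifolds, then $\alpha'=\phi^*\alpha$ for some $\phi\in\End(G)$.
\end{proposition}
\begin{proof}
Every $c\in\rH_4(G;\bZ)$ is represented by a closed oriented $4$-manifold $M\to\rB G$. After surgeries on points and circles, $M$ is connected and $\pi_1M\to G$ is an isomorphism. Then \eqref{eq.Z} gives
\[ \sum_{\phi\in\End(G)}\langle\phi^*\alpha,c\rangle=\sum_{\phi\in\End(G)}\langle\phi^*\alpha',c\rangle . \]
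This holds for all $c$, and distinct characters of $\rH_4(G;\bZ)$ are linearly independent. The character $\alpha'$ occurs on the right, so it occurs on the left.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.proof}

The main step is to show that the cocycle $u^4$ vanishes on every mapping torus.

\begin{theorem}\label{thm.vanish}
Let $X$ be a compact oriented $3$-manifold whose boundary is a possibly empty union of tori and spheres. Let $f$ be an orientation-preserving homeomorphism of $X$. For every $G$-bundle on $M_f$, the invariant $\xi(M_f)\in\Lambda^4V$ of \S\ref{subsec.rel} is defined and equals zero.
\end{theorem}

For closed $X$, the invariant $\xi(M_f)$ is just the value of $u^4$ on the fundamental class. We will cut $M_f$ into pieces, so we need a relative version even in that case.

\subsection{A relative invariant}\label{subsec.rel}

Let $Y$ be a space with a class in $\rH^1(Y;V)$. Usually the class is induced by a $G$-bundle, and we again call it $u$. For a connected subspace $C$, let $W_C\subset V$ be the image of $\rH_1(C;\bZ)$. The \emph{rank} of $C$ is $\dim W_C$.

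Call a CW pair $(Y,Y')$ \emph{admissible} if every component of $Y'$ has rank at most $2$. Call a singular cocycle representing $u$ \emph{adapted} if, on each component of $Y'$, its values lie in a subspace of dimension at most $2$.

\begin{lemma}\label{lem.kappa}
Let $(Y,Y')$ be admissible. Adapted representatives exist, and their fourth powers are relative cocycles which all define the same class
\[ \kappa(Y,Y')\in\rH^4(Y,Y';\Lambda^4V). \]
This class is natural for maps of admissible pairs. It vanishes if $Y$ is connected and has rank at most $3$.
\end{lemma}
\begin{proof}
On each component $C$ of $Y'$, the class comes from $\rH^1(C;W_C)$. After adding a coboundary on $Y$, we therefore get a representative $u_0$ with values in $W_C$ on each $C$. It is adapted.

Let $u_1=u_0+\delta s$ be any adapted representative, with values in $W'_C$ on $C$, where $\dim W'_C\leq2$. Evaluating on cycles shows that $W_C\subset W'_C$. Both $u_0^4$ and $u_1^4$ vanish on $Y'$, and
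\[ u_1^4-u_0^4=\delta\Bigl(\sum_{i=0}^3(-1)^i\,u_1^i\,s\,u_0^{3-i}\Bigr). \]
On a simplex of $C$, each term in the sum is a wedge product containing three vectors of $W'_C$. So the sum vanishes on $Y'$, and the two relative classes agree.

Pullbacks of adapted representatives are adapted, which gives naturality. If $Y$ is connected, we can construct $u_0$ with values in $W_Y$ throughout. Then $u_0^4=0$ if $\dim W_Y\leq3$.
\end{proof}

For a compact oriented $4$-manifold $M$ with $(M,\partial M)$ admissible, set
\[ \xi(M)=\langle\kappa(M,\partial M),[M,\partial M]\rangle\in\Lambda^4V. \]
This invariant obeys four rules.
\begin{enumerate}
\item[(R1)] If each component of $M$ has rank at most $3$, then $\xi(M)=0$.
\item[(R2)] If $M$ is cut along a closed two-sided hypersurface whose components have rank at most $2$, then $\xi(M)$ is the sum of the invariants of the pieces.
\item[(R3)] Passing to a $d$-fold cover multiplies $\xi$ by $d$.
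\item[(R4)] Changing $f$ by a homotopy through maps of the pair $(X,\partial X)$ does not change $\xi(M_f)$, when the bundle is transported along the resulting homotopy equivalence.
\end{enumerate}
For (R2), take a representative that is adapted along both $\partial M$ and the hypersurface, and add the fundamental chains of the pieces. The other three rules are immediate from Lemma~\ref{lem.kappa}.

Corollary~\ref{cor.commute} enters through the next two lemmas. In both, $u$ comes from a $G$-bundle.

\begin{lemma}\label{lem.rank}
Suppose that $\pi_1C$ is an extension of $\bZ$ by a group $\pi$, and that $\pi$ has an abelian subgroup of finite index prime to $p$. Then $C$ has rank at most $2$. In particular, this holds for torus bundles and sphere bundles over $S^1$.
\end{lemma}
\begin{proof}
Since $V$ is a $p$-group, the abelian subgroup has the same image in $V$ as $\pi$. That image has dimension at most $1$ by Corollary~\ref{cor.commute}. The group $\pi_1C$ is generated by $\pi$ and one more element.
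\end{proof}

So the pair $(M_f,\partial M_f)$ in Theorem~\ref{thm.vanish} is admissible. Also, (R2) applies to the mapping torus of any invariant two-sided union of tori whose co-orientation is preserved.

\begin{lemma}\label{lem.circle}
Suppose that $(M,\partial M)$ is admissible and that $M$ is a circle bundle over a compact $3$-manifold $O$. Then $\xi(M)=0$.
\end{lemma}
\begin{proof}
We may assume that $M$ is connected. Let $\phi:\pi_1M\to G$ be the holonomy and $h$ the class of the fibre. Every $\gamma\in\pi_1M$ conjugates $h$ to $h^{\pm1}$, so $\gamma^2$ commutes with $h$. Since $G$ has odd order, $\phi(\gamma)$ commutes with $\phi(h)$.

If $u(\phi(h))\neq0$, then $M$ has rank $1$ by Corollary~\ref{cor.commute}, and (R1) applies. Otherwise the class $u$ is pulled back from $O$. Each component of $\partial O$ has the same rank as its preimage, so $(O,\partial O)$ is admissible. Then $\kappa(M,\partial M)$ is pulled back from $\rH^4(O,\partial O;\Lambda^4V)=0$.
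\end{proof}

\subsection{Irreducible fibres}

We use the following standard facts about a compact connected oriented $3$-manifold $X$ whose boundary is a possibly empty union of tori. They rest on the geometrization theorem of Thurston and Perelman; see \cite[Chapters 1 and 2]{AFW15}.
\begin{enumerate}
\item[(F1)] $X$ is a connected sum of copies of $S^1\times S^2$ and of irreducible manifolds $X_i$ with $\pi_1X_i\neq1$. Each $X_i$ is a solid torus or has incompressible boundary. In the second case $\pi_1X_i$ is freely indecomposable and not infinite cyclic, and $X_i$ is aspherical unless $\pi_1X_i$ is finite. A finite $\pi_1X_i$ has cyclic Sylow $p$-subgroups, as $p$ is odd.
\item[(F2)] If $X$ is irreducible with incompressible boundary, it contains a finite family of disjoint tori, canonical up to isotopy, which cuts it into Seifert fibred pieces and pieces with finite-volume hyperbolic interior.
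\item[(F3)] If $X$ is hyperbolic, every homeomorphism is homotopic, through maps of pairs, to an isometry of finite order. Here $X$ is identified with the complement of an invariant family of horospherical cusps. This is Mostow--Prasad rigidity together with \cite{Wal68}.
\item[(F4)] Suppose that $X$ is Seifert fibred. Call it \emph{exceptional} if it is covered by $S^3$, $S^2\times\bR$ or $T^3$, or is a solid torus, or is an interval bundle over the torus or Klein bottle. If $X$ is not exceptional, every homeomorphism is homotopic, through maps of pairs, to a fibre-preserving one \cite[Theorem 3.9]{Sco83}, \cite{Wal68}.
\item[(F5)] If $X$ is irreducible and aspherical with incompressible boundary, every self-homotopy equivalence of the pair $(X,\partial X)$ is homotopic to a homeomorphism \cite{Wal68,AFW15}.
\end{enumerate}

\begin{lemma}\label{lem.geom}
Theorem~\ref{thm.vanish} holds if $X$ is connected and is hyperbolic or Seifert fibred.
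\end{lemma}
\begin{proof}
Suppose first that $X$ is an exceptional Seifert manifold. Then $\pi_1X$ has an abelian subgroup of index prime to $p$. In the spherical case this is a Sylow $p$-subgroup. In the other cases there is an abelian subgroup of index dividing $12$. So Lemma~\ref{lem.rank} and (R1) apply.

In the remaining cases we will arrange that $f$ preserves a tubular neighbourhood $\nu$ of a link in the interior of $X$, and that the mapping torus of the exterior $X_0$ is a circle bundle over a $3$-manifold. This suffices. Cut $M_f$ along the mapping torus of $\partial\nu$, using (R2). The mapping torus of $\nu$ contributes zero by Lemma~\ref{lem.rank} and (R1). The mapping torus of $X_0$ contributes zero by Lemma~\ref{lem.circle}.

Let $X$ be Seifert fibred and not exceptional. By (F4) and (R4), we may assume that $f$ preserves the fibration. After a fibre-preserving isotopy, it preserves a fibred neighbourhood $\nu$ of the singular fibres. Then $X_0$ is a circle bundle over a surface. Its mapping torus is a circle bundle over the mapping torus of that surface.

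Let $X$ be hyperbolic. By (F3) and (R4), we may assume that $f$ is an isometry of order $p^sd$, with $d$ prime to $p$. The manifold $M_{f^d}$ is a $d$-fold cover of $M_f$. By (R3) we may replace $f$ by $f^d$, and so assume that $f$ has order $p^s$.

If $s=0$, take $\nu=\emptyset$. Otherwise let $L$ be the fixed set of the subgroup of order $p$ in $\langle f\rangle$. It is a possibly empty $1$-dimensional submanifold, because $f$ preserves orientation. It misses $\partial X$, because a flat torus has no rotation of order $p\geq5$. So $L$ is a link, and we take $\nu$ to be an invariant tubular neighbourhood of it. In either case $\langle f\rangle$ acts freely on $X_0$. The mapping torus of $X_0$ is therefore a circle bundle over the $3$-manifold $X_0/\langle f\rangle$.
\end{proof}

\begin{proposition}\label{prop.irred}
Theorem~\ref{thm.vanish} holds if $X$ is connected and irreducible, with incompressible boundary consisting of tori.
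\end{proposition}
\begin{proof}
By (F2), we may isotope $f$ to preserve a regular neighbourhood of the canonical tori. Cut $X$ along the boundary of this neighbourhood. Each piece is hyperbolic or Seifert fibred, the copies of $T^2\times[0,1]$ included. Correspondingly $M_f$ is cut along torus bundles into the mapping tori of the first-return maps of the pieces. Apply (R2) and Lemma~\ref{lem.geom}.
\end{proof}

\subsection{General fibres}

A homeomorphism of a reducible manifold need not preserve any system of spheres up to isotopy. So we cannot cut $M_f$ further, and we argue with its fundamental group instead.

\begin{proof}[Proof of Theorem~\ref{thm.vanish}]
We may assume that $M=M_f$ is connected. Passing to a first-return map, we may also assume that $X$ is connected. Fill the boundary spheres of $X$ with balls and extend $f$ by coning. The bundle extends, and the added pieces have rank at most $1$, so $\xi$ does not change. Thus we may assume that $\partial X$ consists of tori.

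Write $\pi=\pi_1X$ and $\Gamma=\pi_1M=\pi\rtimes\bZ$. By (F1), $\pi$ is the free product of a free group and of the nontrivial groups $\pi_i=\pi_1X_i$. Let $\Omega$ be the set of all $\pi$-conjugates of the $\pi_i$. As in any free product, distinct members of $\Omega$ intersect trivially, and $\Omega\cong\bigsqcup_i\pi/\pi_i$ as a $\pi$-set.

The group $\Gamma$ acts on $\Omega$ by conjugation. Indeed, the members coming from solid tori are the images of the fundamental groups of the compressible boundary tori, which $f$ permutes. The other members are freely indecomposable and not infinite cyclic, so they are permuted by every automorphism of $\pi$, by Kurosh's theorem.

Let $B=\rB\Gamma$, and let $B'\to B$ be the covering space with fibre $\Omega$. Each boundary torus of $X$ has nontrivial image in $\pi$, and this image lies in exactly one member of $\Omega$. The fundamental group of the corresponding component of $\partial M$ normalizes the image, so it fixes that member. Hence $\partial M\to B$ lifts canonically to $B'$. Using mapping cylinders, we regard
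\[ \partial M\subset B'\subset B \]
as a triple. The bundle on $M$ is pulled back from $B$. By naturality, $\xi(M)$ is the value of $\kappa(B,\partial M)$ on a class in $\rH_4(B,\partial M;\bZ)$.

The infinite cyclic cover of $(B,B')$ is $(\rB\pi,\bigsqcup_i\rB\pi_i)$. Up to homotopy, $\rB\pi$ is obtained from $\bigsqcup_i\rB\pi_i$ by attaching a graph. So the homology of this pair vanishes in degrees at least $2$, and the Wang sequence gives $\rH_4(B,B';\bZ)=0$. By the exact sequence of the triple, $\rH_4(B',\partial M;\bZ)\to\rH_4(B,\partial M;\bZ)$ is surjective.

It remains to show that $\kappa$ vanishes on $\rH_4(B_j,\partial_j;\bZ)$, where $B_j$ is a component of $B'$ and $\partial_j=B_j\cap\partial M$. The group $\pi_1B_j$ is the stabilizer of some $\pi_i$. Since $f$ permutes the finitely many conjugacy classes in $\Omega$, this stabilizer is an extension of $\bZ$ by $\pi_i$. The corresponding infinite cyclic cover of $(B_j,\partial_j)$ is homotopy equivalent to $(\rB\pi_i,\partial X_i)$. There are two cases.

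If $\pi_i$ is finite or $X_i$ is a solid torus, then $B_j$ has rank at most $2$ by (F1) and Lemma~\ref{lem.rank}. So $\kappa(B_j,\partial_j)=0$.

Otherwise $X_i$ is aspherical with incompressible boundary. Then $(B_j,\partial_j)$ is homotopy equivalent to the mapping torus of a self-homotopy equivalence of $(X_i,\partial X_i)$. By (F5), it is homotopy equivalent to $(M_g,\partial M_g)$ for a homeomorphism $g$ of $X_i$. If $g$ reverses orientation, then $\rH_4(M_g,\partial M_g;\bZ)=0$. If $g$ preserves orientation, this group is generated by the fundamental class, on which $\kappa$ vanishes by Proposition~\ref{prop.irred}.
\end{proof}

\begin{corollary}\label{cor.book}
If $M$ is a closed oriented $4$-dimensional open book, then $\xi(M)=0$ for every $G$-bundle.
\end{corollary}
\begin{proof}
Write $M=M_f\cup(\partial X\times D^2)$, where $X$ is the page and $f$ is the identity near $\partial X$. Here $\partial X$ may have any genus. On $\partial X\times D^2$ the bundle is pulled back from $\partial X$. Hence its restriction to $M_f$ extends over $M'=M_f\cup(\overline X\times S^1)$, by pulling back the bundle on one page.

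The manifold $M'$ is the mapping torus of $f\cup\mathrm{id}$ on the double of $X$. The classes of $M$ and $M'$ in $\rH_4(G;\bZ)$ differ by that of $\partial(X\times D^2)$, which is zero. So $\xi(M)=\xi(M')=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the Main Theorem]
Take $G$ and $\cA$ from Section~\ref{sec.examples}. The bound on $|\cA|$ is Proposition~\ref{prop.big}. Let $\alpha=\alpha_a$. A bundle on a closed $4$-manifold $M$ has weight $\zeta^{a(\xi(M))}$ in \eqref{eq.Z}.

(1) By Theorem~\ref{thm.vanish}, $Z_\alpha(M_f)=Z_0(M_f)$ for every mapping class $f$ of $N$. So the two representations have the same character. They are finite-dimensional and unitary, hence isomorphic.

(2) Let $Y$ be as in Definition~\ref{defn.stat}, with a bundle $P$. Its components have rank at most $2$ by Lemma~\ref{lem.rank}. Since $G\to V$ is onto, $P$ has a connection $A$ for which $u\circ A$ is adapted along $Y$. The vector $[A,y]\in L_\alpha(Y,P)$ does not depend on the choice of such an $A$ or of $y$, and it is preserved by isomorphisms of bundles and by diffeomorphisms. Indeed, the discrepancy is $\zeta^{a(\xi(Y\times[0,1]))}$, which is $1$ by (R1).

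These vectors trivialize $L_\alpha(Y,-)$. They therefore give isomorphisms $Z_\alpha(Y)\cong Z_0(Y)$ compatible with diffeomorphisms and disjoint unions. In this trivialization, $e_\alpha(M_f,Q)=\zeta^{a(\xi(M_f))}$, which is $1$ by Theorem~\ref{thm.vanish}. So $Z_\alpha(M_f)$ is carried to $Z_0(M_f)$.

(3) Each factor in \eqref{eq.tau} involves $u(g)\wedge u(h_1)$ with $h_1\in C(g)$. By Corollary~\ref{cor.commute}, $\tau_g\alpha$ is identically $1$.

(4) Open books are covered by Corollary~\ref{cor.book}. Suppose that $\dim\rH_1(M;\bF_p)\leq r$. Any bundle on $M$ has a connection $A=(u,z)$ in which $u$ takes values in a subspace $W$ of dimension at most $r$. By \eqref{eq.G}, the condition that $A$ is a connection gives $\beta(u^2)=-\delta z$. By Lemma~\ref{lem.beta}, there is a linear map $\rho:U\to\Lambda^2W$ with $\rho\beta=\mathrm{id}$ on $\Lambda^2W$. So $u^2=-\delta(\rho z)$ is a coboundary. Hence so is $u^4$, and $\xi(M)=0$.

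It remains to separate the theories. If $\alpha\neq0$, then $\alpha$ is not a pullback of $0$. So $Z_\alpha$ and $Z_0$ differ on a closed $4$-manifold by Proposition~\ref{prop.distinct}, and $\cB_\alpha\not\simeq\cB_0$ by \S\ref{subsec.DW}.

More generally, Proposition~\ref{prop.distinct} shows that at most $|\End(G)|$ classes share a partition function. The group $G$ is generated by $rn$ elements, so $|\End(G)|\leq p^{r^2n^2}$. Thus $\cA$ gives at least $p^{D-r^2n^2}$ different partition functions. Classes with different partition functions lie in different $\Aut(G)$-orbits, so their $2$-categories are inequivalent.
\end{proof}

\begin{remark}
The isomorphisms in (2) respect the types of excitation. A loop is labelled by a commuting pair in $G$ together with an irreducible projective representation of the pair's centralizer. The relevant $2$-cocycle is a transgression of \eqref{eq.tau}, so it is identically $1$, and $Z_\alpha$ and $Z_0$ have the same labels. The characters of the labels are computed using the connections on $T^3$ defined by commuting triples. These connections are adapted, so the characters correspond as well.
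\end{remark}

\begin{remark}
No twist can hide in this way in (2+1)D or (4+1)D. Every closed oriented manifold of odd dimension at least $3$ is an open book, by theorems of Alexander and Quinn \cite{Qui79}. The proof of Corollary~\ref{cor.book} then shows that a twist with a nontrivial weight on some closed manifold also has one on a mapping torus. By \eqref{eq.Z}, this lowers the real part of the partition function. What makes (3+1)D different is the rigidity of $3$-manifolds expressed in (F2)--(F5).

Read in the other direction, Proposition~\ref{prop.big} and Corollary~\ref{cor.book} give closed $4$-manifolds with finite fundamental group which are not open books, and which do not become open books after connected sum with any simply connected manifold.
\end{remark}

\end{document}
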